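\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,mathrsfs,hyperref}

\title{All Point Sources for the Quantized Dirac Field\\ in 3 Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Hilbert}{\mathscr{H}}
\newcommand{\Kilbert}{\mathscr{K}}
\newcommand{\Fock}{\mathscr{F}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\CCC}{\mathbb{C}}
\newcommand{\ZZZ}{\mathbb{Z}}
\newcommand{\vx}{\boldsymbol{x}}
\newcommand{\valpha}{\boldsymbol{\alpha}}
\newcommand{\vzero}{\boldsymbol{0}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dG}{\mathrm{d}\Gamma}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

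\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newtheorem*{defn}{Definition}

\begin{document}
\maketitle

\begin{abstract}
Interior-boundary conditions (IBCs) define Hamiltonians with particle creation at a point without an ultraviolet cut-off. Henheik and Tumulka obtained such Hamiltonians for the Dirac equation in 3 dimensions with a strong Coulomb potential, for at most one particle and with energy unbounded from below. Here we treat the quantized field with its Dirac sea on the full Fock space, coupled to a source with finitely many levels. We consider \emph{all} self-adjoint Hamiltonians under which the field obeys the Dirac--Coulomb equation away from the origin. We prove that each of them is bounded from below and is a norm resolvent limit of cut-off Hamiltonians that are renormalizable by power counting. Thus, for point sources, stability and renormalizability are consequences of locality. We also construct a family of such Hamiltonians with one parameter for each relevant coupling, and show that there are no others unless a coupling is marginal. For the Dirac sea of the distinguished Dirac--Coulomb operator the answer is explicit: every point source obeys an IBC, every such IBC occurs, and it fixes the Hamiltonian up to an energy matrix for the source. This yields interacting, causal and rotation invariant models.

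\medskip

\noindent Key words: interior-boundary condition; Dirac sea; particle creation; ultraviolet divergence; renormalization group; quantum impurity.
\end{abstract}

\section{Introduction}

A source that emits and absorbs particles at a single point leads to an ultraviolet divergent Hamiltonian. There are two established remedies. One can cut off the interaction, add counterterms, and pass to a limit. Or one can impose an interior-boundary condition (IBC), which ties the singularity of the wave function at the source to the sector with one particle fewer \cite{TT,LSTT,Lam19}. Both methods start from an ansatz for the interaction, and neither tells us whether other point interactions have been missed.

Henheik and Tumulka \cite{HT} studied IBCs for the Dirac operator
\be\label{H1}
H_1=-i\valpha\cdot\nabla+m\beta+\frac{q}{|\vx|}\qquad\text{on }\Q_1=\RRR^3\setminus\{\vzero\},
\ee
where $m\geq0$ and $\hbar=c=1$. On the space $\CCC\oplus L^2(\RRR^3,\CCC^4)$ of zero or one particle, they excluded particle creation at the origin for $|q|\leq\sqrt3/2$ and constructed an IBC Hamiltonian for $\sqrt3/2<|q|<1$. Their model contains the negative energies and is not rotation invariant. They left open whether IBCs work in more realistic relativistic quantum field theories.

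We take up this question for the quantized Dirac field, with any number of particles and antiparticles. We make no ansatz. A \emph{point source} will be any self-adjoint Hamiltonian for the field and a finite-level system under which the field evolves according to \eqref{H1} away from the origin. Nothing else is assumed about its domain or its spectrum. We obtain the following results for all non-integer $q$ with $|q|>\sqrt3/2$, and for the Dirac sea of any self-adjoint extension of $H_1$.

Every point source is bounded from below and becomes free at high energies (Theorem~\ref{thm:stable}). The point sources are exactly the limits of cut-off Hamiltonians whose interaction is a polynomial of scaling dimension at most $1$ in the boundary values of the field (Theorem~\ref{thm:complete}). Those that become free at a power rate form a space $\RRR^N$, where $N$ is the number of couplings of dimension less than $1$. If no coupling has dimension exactly $1$, these are all point sources (Theorem~\ref{thm:exist}).

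For $|q|<1$ the usual choice of Dirac sea is that of the distinguished extension (the Furry picture). In that case the point sources are precisely the IBC Hamiltonians (Theorem~\ref{thm:ibc}). So the IBC approach extends to the full quantum field theory, and it produces every point interaction there is. Among the resulting models are interacting and rotation invariant ones (Theorem~\ref{thm:rotation}).

The Dirac sea is the reason for this rigidity. An antiparticle annihilation operator can cancel the boundary value of a particle creation operator. As a result, the fields that do not feel the source suffice to generate all low-energy states from the vacuum, and the interaction is controlled by what it does to the vacuum. This finite-dimensional version of the Reeh--Schlieder property gives Theorem~\ref{thm:stable}. The other theorems then follow from a renormalization group argument that compares two unknown Hamiltonians scale by scale.

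We add some remarks on earlier work. The closest classification result we know of is Yafaev's \cite{Yaf}, for zero or one non-relativistic particle. Henheik, Poudyal and Tumulka \cite{HPT} constructed a Dirac IBC Hamiltonian at a space-time singularity, again with at most one particle and without a sea. On full Fock spaces, Hamiltonians with a prescribed singular interaction have been constructed for polaron and Yukawa-type models \cite{Lam23,AM}, for spin--boson models under algebraic conditions on the coupling matrices \cite{HLV,ALLV}, and for the non-relativistic Lee model \cite{CMNP}. These works do not address the converse question. In the physics literature, the power counting for the Dirac--Coulomb field appears in Aharony et al.\ \cite{ACKMR}, and conformal defects for free fermions are studied in \cite{HL}.

Several of our tools are borrowed. Effective Hamiltonians at a sequence of scales, and the separation of the modes that touch the source from the others, go back to Wilson \cite{Wil70,Wil75}; see \cite{BFS} for an operator-theoretic renormalization group. The topological choice of bare couplings follows an idea of Bleher and Sinai \cite{BS}. Treating pointlike objects as energy-bounded forms is in the spirit of Fredenhagen and Hertel \cite{FH}.

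Section~\ref{sec:results} contains the precise statements and Section~\ref{sec:proofs} the proofs.

\section{Results}\label{sec:results}

Throughout, $|q|>\sqrt3/2$ and $q\notin\ZZZ$. We first recall some standard facts about one particle \cite{Tha,Wei}. Let $h_{\min}$ be the closure of $H_1$ on $C_c^\infty(\Q_1,\CCC^4)$ and $h_{\max}$ its adjoint. In the angular momentum channel $(m_j,\kappa)$, $\kappa\in\ZZZ\setminus\{0\}$, the operator $H_1$ acts on $L^2((0,\infty),\CCC^2)$ as
\be\label{radial}
\begin{pmatrix} m+q/r&-\partial_r+\kappa/r\\ \partial_r+\kappa/r&-m+q/r\end{pmatrix}.
\ee
This is essentially self-adjoint unless $\kappa^2-q^2<1/4$. Let $\nu$ be the number of exceptional channels. In each of them $B=\sqrt{\kappa^2-q^2}$ lies in $(0,\frac12)$ or in $i(0,\infty)$, and every $u\in D(h_{\max})$ has an expansion
\be\label{short}
u(r)=c_-(u)\,r^{-B}f^-+c_+(u)\,r^{B}f^++o(r^{1/2}),\qquad r\searrow0,
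\ee
where $r^{\pm B}f^\pm$ are the zero-energy solutions for $m=0$. The $2\nu$ coefficients $c_\pm$ map $D(h_{\max})$ continuously onto $\CCC^{2\nu}$ with kernel $D(h_{\min})$. The self-adjoint extensions correspond to the $\nu$-dimensional subspaces of $\CCC^{2\nu}$ on which Green's boundary form vanishes. None of these domains and maps depends on $m$.

Fix a self-adjoint extension $h$. Give $c_\pm$ the \emph{dimension} $\frac12\pm\Re B$. List the $2\nu$ coefficients in order of increasing dimension, and delete those that on $D(h)$ are zero or linear combinations of their predecessors. There remain $\nu$ functionals on $D(h)$. We write them as $\la\delta_j,\cdot\ra$ and call their dimensions $\Delta_j\in(0,1)$.

Let $f=f_++f_-$ be the decomposition into the spectral subspaces $L^2_\pm$ of $h$ for $[0,\infty)$ and $(-\infty,0)$. Particles and antiparticles have the Hilbert space $\fk=L^2_+\oplus\overline{L^2_-}$ and the energy $\omega=|h|$. Let $\Fock(\fk)$ be the fermionic Fock space, with vacuum $\Omega$. The source has a Hilbert space $\Kilbert=\Kilbert_+\oplus\Kilbert_-$ of bosonic and fermionic states, with finite dimensions $n_\pm$. Operators on $\Kilbert$ will be called \emph{matrices}. We set
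\be
\Hilbert=\Kilbert\otimes\Fock(\fk),\qquad H_0=\dG(\omega),\qquad \psi(f)=a(f_+)+a^*(\overline{f_-}).
\ee
Here $a$ and $a^*$ include the factor $\Gamma$ that equals $\pm1$ on $\Kilbert_\pm$. An operator is \emph{even} (\emph{odd}) if it commutes (anticommutes) with the total fermion parity. Thus the fields commute with even matrices and anticommute with odd ones. For bounded $A,A'$, the equation $[H,A]=A'$ means that $A$ preserves $D(H)$ and that $HA-AH=A'$ there.

\begin{defn}
A \emph{point source} is an even self-adjoint operator $H$ in $\Hilbert$ such that
\be\label{def}
[H,\psi^*(f)]=\psi^*(H_1f)\qquad\text{for all }f\in C_c^\infty(\Q_1,\CCC^4).
\ee
\end{defn}

This condition replaces the requirement in \cite{HT} that $H$ extend the free Hamiltonian on the highest sector.

\begin{rmk}
For $|q|\leq\sqrt3/2$ the problem is trivial. Then \eqref{def} extends by closure to all $f\in D(h)$, so $e^{-itH_0}e^{itH}$ commutes with all fields. Hence $H=H_0+\fm$ with an even Hermitian matrix $\fm$.
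\end{rmk}

\subsection{Stability and Renormalizability}

We measure the strength of the interaction at the energy scale $E$ by
\be
\eta_E(H)=\bigl\|(H/E+i)^{-1}-(H_0/E+i)^{-1}\bigr\|.
\ee

\begin{thm}\label{thm:stable}
Every point source $H$ is bounded from below, and $\eta_E(H)\to0$ as $E\to\infty$.
\end{thm}

The cut-off boundary values of the field are $\psi^\Lambda_j=\psi(1_{[-\Lambda,\Lambda]}(h)\delta_j)$. We use their Hermitian components
\be
\varphi^\Lambda_j=\psi^{\Lambda*}_j+\psi^\Lambda_j,\qquad
\varphi^\Lambda_{\nu+j}=i(\psi^{\Lambda*}_j-\psi^\Lambda_j),\qquad \Delta_{\nu+j}=\Delta_j .
\ee
For $I\subset\{1,\dots,2\nu\}$, let $\varphi^\Lambda_I$ be the ordered product of the $\varphi_i^\Lambda$ with $i\in I$, and let $\Delta(I)=\sum_{i\in I}\Delta_i$.

\begin{thm}\label{thm:complete}
A self-adjoint operator in $\Hilbert$ is a point source if and only if it is the norm resolvent limit, along a sequence $\Lambda\to\infty$, of even self-adjoint operators
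\be\label{cutoff}
H_0+\sum_{\Delta(I)\leq1}b_I(\Lambda)\,\varphi_I^\Lambda
\ee
with matrices $b_I(\Lambda)$.
\end{thm}

\subsection{Existence of Point Sources}

The coefficient $b_I$ in \eqref{cutoff} has $n(I)$ real parameters, where $n(I)=n_+^2+n_-^2$ if $|I|$ is even and $n(I)=2n_+n_-$ if $|I|$ is odd. The numbers of \emph{relevant} and of \emph{marginal} couplings are
\be
N=\sum_{\Delta(I)<1}n(I),\qquad N'=\sum_{\Delta(I)=1}n(I).
\ee
We call a point source \emph{regular} if $\eta_E(H)=O(E^{-\epsilon})$ for some $\epsilon>0$.

\begin{thm}\label{thm:exist}
The set of regular point sources, with the metric
\[
\sup_{E\geq1}\bigl\|(H/E+i)^{-1}-(H'/E+i)^{-1}\bigr\|,
\]
is homeomorphic to $\RRR^N$. If $N'=0$, every point source is regular.
\end{thm}

\begin{rmk}
Since all $\Delta_i<1$, there are nontrivial point sources whenever $n_+n_->0$. This includes the non-integer $|q|>1$, a regime left open in \cite{HT}.
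\end{rmk}

\begin{rmk}
Let $|q|<1$, so that $\nu=4$ and $B=\sqrt{1-q^2}$. A generic extension has the boundary condition $c_+=\Theta c_-$ with a $4\times4$ matrix $\Theta$, and then all $\Delta_i=\frac12-B$. Take a source without internal structure, $\Kilbert=\CCC$. For $|q|>\sqrt{15}/4$ we get $N=1+28$, from the constant and the quadratic terms. For $|q|<\sqrt{15}/4$ the $70$ four-fermion couplings contribute as well. This threshold was noted in \cite{ACKMR}, where the dynamics beyond it was left open.
\end{rmk}

\subsection{IBC Hamiltonians}

Now let $|q|<1$ and let $h$ be the distinguished extension, which is defined by $c_{-,j}=0$ in the four channels $j=1,\dots,4$. Then $\la\delta_j,\cdot\ra=c_{+,j}$ and $\Delta_j=\frac12+B$. We normalize the real vectors $f^\pm$ so that Green's identity reads
\be\label{green}
\la f,h_{\max}u\ra-\la h_{\max}f,u\ra=\sum_j\Bigl(\overline{c_{+,j}(f)}\,c_{-,j}(u)-\overline{c_{-,j}(f)}\,c_{+,j}(u)\Bigr).
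\ee
For $\Psi,\Psi'\in\Hilbert$, define $u_{\Psi,\Psi'}\in L^2(\RRR^3,\CCC^4)$ by $\la f,u_{\Psi,\Psi'}\ra=\la\Psi,\psi(f)\Psi'\ra$. This is the matrix element of $\psi(\vx)$. If $H$ is a point source and $\Psi,\Psi'\in D(H)$, then \eqref{def} says that
\be\label{umax}
u_{\Psi,\Psi'}\in D(h_{\max}),\qquad h_{\max}u_{\Psi,\Psi'}=u_{\Psi,H\Psi'}-u_{H\Psi,\Psi'} .
\ee
In particular, the coefficients $c_{-,j}$ of the $|\vx|^{-1-B}$ singularity of the field are well defined.

\begin{thm}\label{thm:ibc}
Let $\sqrt3/2<|q|<1$ and let $h$ be the distinguished extension.
\begin{enumerate}
\item For every point source $H$ there are unique odd matrices $g_1,\dots,g_4$ such that the IBC
\be\label{IBC}
c_{-,j}(u_{\Psi,\Psi'})=\la\Psi,g_j\Psi'\ra\qquad(j=1,\dots,4)
\ee
holds for all $\Psi,\Psi'\in D(H)$.
\item Every choice of odd matrices $g_1,\dots,g_4$ occurs.
\item Two point sources obey the same IBC if and only if they differ by an even Hermitian matrix.
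\item Unless all $g_j$ vanish, $H$ does not commute with $\Gamma$, so the source emits and absorbs fermions.
\end{enumerate}
\end{thm}

Condition \eqref{IBC} is the operator form of the condition $c_-=g\psi^{(0)}$ of \cite{HT}. The corresponding formal Hamiltonian is
\be\label{formal}
H_0+\sum_j\bigl(\psi^*(\delta_j)\,g_j+g_j^*\,\psi(\delta_j)\bigr)+\text{(divergent matrix)}.
\ee
The $g_j$ need not be small or satisfy any algebraic relations. For $\Kilbert=\CCC$ the theorem says that $H_0$ is the only point source up to a constant, although $h_{\min}$ has many self-adjoint extensions.

\subsection{Causality and Rotational Symmetry}

Write $\psi_t(f)=e^{itH}\psi(f)e^{-itH}$.

\begin{thm}\label{thm:rotation}
\begin{enumerate}
\item For every point source, $\psi_t(f)$ anticommutes with $\psi(f')$ and $\psi^*(f')$ whenever the supports of $f,f'\in C_c^\infty(\Q_1,\CCC^4)$ have distance greater than $|t|$.
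\item In the setting of Theorem~\ref{thm:ibc}, let $\Kilbert_+$ be spanned by a spin-$0$ state $|0\ra$ and $\Kilbert_-$ by spin-$\frac12$ states $|{\pm\frac12}\ra$. Let $g\in\CCC\setminus\{0\}$. Take the matrix $g\,|0\ra\la m_j|$ in the two channels $(m_j,-1)$ and the zero matrix in the other two. Then this IBC is obeyed by a rotation invariant point source. It is interacting, in the sense that the anticommutators $\{\psi_t(f),\psi^*(f')\}$ are not all multiples of the identity.
\end{enumerate}
\end{thm}

\begin{rmk}
The proofs of Theorems~\ref{thm:stable}--\ref{thm:exist} use the Dirac operator only through the estimate \eqref{gram} below. They therefore also apply to the free Dirac field on the line, where all $\Delta_i=\frac12$. There, Theorem~\ref{thm:complete} says that every finite-level point impurity is a limit of Anderson and Kondo type Hamiltonians, whose interactions have degree at most two in the field.
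\end{rmk}

\begin{rmk}
We do not determine which marginal couplings survive the limit when $N'>0$. We also do not treat moving sources, or integer $q$, for which \eqref{short} contains logarithms. The Fock representation belonging to $h$ is part of the hypothesis.
\end{rmk}

\section{Proofs}\label{sec:proofs}

We write $X\lesssim Y$ if $X\leq CY$, and $X\asymp Y$ if also $Y\lesssim X$. Constants may depend on $h$ and $\Kilbert$, and on parameters shown as subscripts. They do not depend on energy scales or on the Hamiltonians under consideration. We set $\la x\ra=\sqrt{1+x^2}$.

\subsection{The Boundary Fields}

For $f\in\fk$ let $\Phi(f)=a(f)+a^*(f)$, so that $\|\Phi(f)\|=\|f\|$ and $\{\Phi(f),\Phi(f')\}=2\Re\la f,f'\ra$. The real-linear isometry $\iota f=f_+\oplus\overline{f_-}$ satisfies $\Phi(\iota f)=\psi(f)+\psi^*(f)$ and $\iota(ihf)=i\omega\,\iota f$. Put
\[
v_j=\iota\delta_j,\qquad v_{\nu+j}=\iota(i\delta_j),\qquad \fk_E=\ran1_{[0,E]}(\omega),\qquad v_i^E=1_{[0,E]}(\omega)v_i .
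\]
Then $\varphi_i^E=\Phi(v_i^E)$. The next lemma is where both signs of the energy are needed.

\begin{lem}\label{lem:gram}
There is $E_*\geq1$ such that, for all $E\geq E_*$ and $z\in\CCC^{2\nu}$,
\be\label{gram}
\Bigl\|\sum_iz_iv_i^E\Bigr\|^2\asymp\sum_i|z_i|^2E^{2\Delta_i}.
\ee
\end{lem}

\begin{proof}
The particle and antiparticle components of $\sum z_iv_i$ have the coefficients $z_j\pm iz_{\nu+j}$. So it suffices to show, for $\mathcal I=[0,1]$ and for $\mathcal I=[-1,0)$, that $\sum_{j\leq\nu}z_j\la\delta_j,\cdot\ra$ has squared norm $\asymp\sum|z_j|^2E^{2\Delta_j}$ on $\ran1_{\mathcal I}(h/E)$. Only the $\nu$ exceptional channels matter.

The unitary dilation $u\mapsto E^{-1/2}u(\cdot/E)$ multiplies $c_\pm$ by $E^{-1/2\mp B}$ and turns $h/E$ into an extension $h_E$ with mass $m/E$. Let $c_1,\dots,c_\nu$ be the retained coefficients. We must show that $\ell_z=\sum z_jc_j$ has norm $\asymp|z|$ on $\ran1_{\mathcal I}(h_E)$. The upper bound follows from continuity in the graph norm.

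Suppose the lower bound fails along $E_n\to\infty$ and unit vectors $z_n\to z$. The boundary condition of $h_E$ expresses the deleted coefficients through the retained ones by a matrix $\Theta_E$. This matrix is bounded for $E\geq1$, because a deleted coefficient depends only on coefficients of smaller or equal dimension. We may thus assume that $\Theta_{E_n}$ converges. The limit defines a massless self-adjoint extension $h_\infty$, on whose domain $\ell_z\neq0$.

Every vector in $D(h_\infty)$ is a graph norm limit of vectors in $D(h_{E_n})$, since the boundary values can be corrected within a fixed finite-dimensional space. Hence $h_{E_n}\to h_\infty$ in the strong resolvent sense. For continuous $\chi$ with compact support in the interior of $\mathcal I$, it follows that $\chi(h_{E_n})u\to\chi(h_\infty)u$ in the graph norm. So $\ell_z$ vanishes on $\ran\chi(h_\infty)$.

For $\lambda$ in the interior of $\mathcal I$ we conclude that $|\ell_z(u)|\leq C\|(h_\infty-\lambda)u\|$. Therefore $\ell_z(u)=\la w,(h_\infty-\lambda)u\ra$ with some $w\neq0$. As $\ell_z$ vanishes on test functions, $w$ is a square integrable solution of the massless radial equations with eigenvalue $\lambda\neq0$. No such solution exists. Indeed, for a nonzero real solution, \eqref{radial} shows that
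\[
e=w_1^2+w_2^2-\frac{2\kappa}{\lambda r}w_1w_2
\]
obeys $e'=O(r^{-2})\,e$ for large $r$, so $|w|$ has a positive limit at infinity.
\end{proof}

We call $f\in D(\omega)$ \emph{null} if $\Re\la v_i,f\ra=0$ for all $i$. The null vectors form the space $\iota D(h_{\min})$. So an even self-adjoint $H$ is a point source if and only if
\be\label{eom}
i[H,\Phi(f)]=\Phi(i\omega f)
\ee
for all null $f$. It suffices to check this for null vectors of bounded energy: truncate $f$ and correct it by a small vector in $\fk_{E_*}$.

We say that an even self-adjoint $H$ is \emph{free up to} $\Lambda\in[E_*,\infty]$ if \eqref{eom} holds for all null $f\in\fk_\Lambda$. Point sources are the case $\Lambda=\infty$. The operator \eqref{cutoff} is free up to $\Lambda$, because $\Phi(f)$ anticommutes with all $\varphi^\Lambda_i$ for null $f\in\fk_\Lambda$.

\subsection{Splitting Off the Low Modes}

Fix a finite scale $E\geq E_*$. Let $S\subset\fk_E$ be the complex span of the $v_i^E$, let $W=\fk_E\ominus S$, and let $\omega_W$ be the compression of $\omega$ to $W$, extended by zero. Put
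\be
H_W=\dG(\omega_W),\qquad T=\dG\bigl(\omega1_{[0,E]}(\omega)-\omega_W\bigr).
\ee
If $(e_j)$ is an orthonormal basis of $S$ and $e_j'$ is the projection of $\omega e_j$ to $W$, then
\be\label{T}
T=\sum_j\bigl(a^*(e_j)a(\omega e_j)+a^*(e'_j)a(e_j)\bigr),\qquad\text{so}\quad\|T\|\leq4\nu E.
\ee
Let $P_E$ and $Q_E$ be the projections onto $\Kilbert\otimes\Fock(\fk_E)$ and $\Kilbert\otimes\Fock(S)$. Let $\sN_E$ be the von Neumann algebra generated by the $\Phi(f)$ with null $f\in\fk_E$.

The fields of $W$ belong to $\sN_E$. They generate all operators on the first factor in $\Hilbert\cong\Fock(W)\otimes(\Kilbert\otimes\Fock(W^\perp))$. An operator commuting with $\sN_E$ therefore acts on the second factor only, and can be identified with its restriction to the states in which $W$ is empty.

Let $b=(b_I)$ denote a family of matrices, with $b_I$ even or odd according to $|I|$. We use the Hilbert--Schmidt norm $|b|$, and define
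\be
p_E(b)=\sum_IE^{-\Delta(I)}\,b_I:\!\varphi^E_I\!:\,,
\ee
where the colons denote Wick ordering. This operator is self-adjoint if and only if $b_I^*=(-1)^{|I|(|I|+1)/2}b_I$ for all $I$. We then call $b$ \emph{real}, and we write $\Re b$ for the orthogonal projection onto the real families. For $t>0$ let $(t^{\Delta}b)_I=t^{\Delta(I)}b_I$. Wick ordering gives
\be\label{compress}
P_\lambda\, p_E(b)\,P_\lambda=p_\lambda\bigl((\lambda/E)^\Delta b\bigr)P_\lambda\qquad(E_*\leq\lambda\leq E).
\ee

\begin{lem}\label{lem:split}
\begin{enumerate}
\item[(a)] $\|p_E(b)\|\lesssim|b|\lesssim\|p_E(b)|_{\Kilbert\otimes\Omega}\|$.
\item[(b)] The even bounded operators on $\ran P_E$ that commute with $\sN_E$ are exactly the $p_E(b)P_E$.
\item[(c)] If a bounded even $Y$ commutes with $\sN_E$, then $\|YP_E\|\lesssim\|Y|_{\Kilbert\otimes\Omega}\|$.
\item[(d)] If $H$ is free up to $\Lambda\geq E$, there is an even self-adjoint $H^E$ commuting with $\sN_E$ such that $H-T$ is the closure of $H_W+H^E$. In particular, $H_0^E=\dG(\omega1_{(E,\infty)}(\omega))$.
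\end{enumerate}
\end{lem}

\begin{proof}
(a) By \eqref{gram}, the Gram matrix of the vectors $E^{-\Delta_i}v_i^E$ and its inverse are uniformly bounded. The same then holds for their exterior products, which are the vectors $E^{-\Delta(I)}:\!\varphi_I^E\!:\Omega$.

(b) The $p_E(b)$ commute with $\sN_E$. For the converse we may restrict to $\ran Q_E$. The null vectors of $S$ form the real orthogonal complement of the $v_i^E$. Let $A_1,\dots,A_{2\nu}$ be the fields of a real orthonormal basis of this complement. Every even operator on $\ran Q_E$ is a sum of even terms $Y_IA_I$, where $A_I$ is an ordered product and $Y_I$ is a polynomial in matrices and the $\varphi^E_i$. Conjugation by $A_j$ changes the sign of exactly the terms with $j\in I$. Averaging over these conjugations leaves only $Y_\emptyset$.

(c) By (b), $(P_EY^*YP_E)^{1/2}=p_E(b)P_E$ for some $b$. Now apply (a).

(d) For null $f\in\fk_E$ we have $i[H-T,\Phi(f)]=\Phi(i\omega_Wf)$, and $e^{it\omega_W}$ preserves the set of these $f$. So $e^{it(H-T)}$ and $e^{itH_W}$ induce the same automorphisms of $\sN_E$. Since $e^{isH_W}\in\sN_E$, the two groups commute. Let $H^E$ be the generator of $e^{-itH_W}e^{it(H-T)}$.
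\end{proof}

Let $\Delta_0=\min\Delta_i$ and $\sigma_1=\Delta_0/3$. For $H$ free up to $\Lambda\geq E$ and $\sigma\in\{0,\sigma_1,2\sigma_1\}$, define
\be\label{norm}
\|\Psi\|_{\sigma,E}=\bigl\|\la H/E\ra\,w_E(H)^\sigma\Psi\bigr\|,\qquad w_E(x)=\frac{\la x/E\ra}{\la x/\Lambda\ra}.
\ee
These norms decrease as $E$ increases.

\begin{lem}\label{lem:norm}
Replacing $H$ by $H-T$ in \eqref{norm} gives a uniformly equivalent norm.
\end{lem}

\begin{proof}
For $\sigma=0$ this follows from \eqref{T}. For $\sigma>0$ the spectral theorem gives
\be\label{besov}
\|w_E(H)^\sigma\Psi\|^2\asymp\|\Psi\|^2+\int_{1/\Lambda}^{2/E}\|(e^{itH}-1)\Psi\|^2\,(Et)^{-2\sigma}\,\frac{dt}{t}.
\ee
Since $\|e^{itH}-e^{it(H-T)}\|\lesssim Et$, the norms \eqref{besov} for $H$ and for $H-T$ are equivalent.

Let $f\in\fk_E$ be a unit vector and $E\leq\lambda\leq\Lambda$. Let $f_\lambda$ be the projection of $f$ to the span of the $v_i^\lambda$. By \eqref{gram},
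\[
\|f_\lambda\|\lesssim\max_i\lambda^{-\Delta_i}|\la v_i,f\ra|\lesssim(E/\lambda)^{\Delta_0}.
\]
The vector $f-f_\lambda\in\fk_\lambda$ is null, so $\|[H,\Phi(f-f_\lambda)]\|\leq E+\lambda\|f_\lambda\|$. Choosing $\lambda=1/t$, we obtain
\[
\|e^{itH}\Phi(f)e^{-itH}-\Phi(f)\|\lesssim(Et)^{\Delta_0}
\]
for $1/\Lambda\leq t\leq1/E$. For larger $t$ this bound is trivial. As $\sigma<\Delta_0$, the operator $\Phi(f)$ is uniformly bounded in the norm \eqref{besov}, and by \eqref{T} so is $T/E$. The claim now follows from
\[
\|\Psi\|_{\sigma,E}^2=\|w_E(H)^\sigma\Psi\|^2+\|w_E(H)^\sigma H\Psi/E\|^2.\qedhere
\]
\end{proof}

The operators $0\leq H_W\leq H_0-T$ commute. So Lemma~\ref{lem:norm}, applied to $H_0$ with $\Lambda=\infty$, yields
\be\label{HW}
\bigl\|\la H_W/E\ra^{1+\sigma}\,1_{[0,2\nu E]}(H_0)\bigr\|\lesssim1 .
\ee

To compare two self-adjoint operators $H$ and $H'$, we use the form
\be
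V(\Psi,\Psi')=\la H\Psi,\Psi'\ra-\la\Psi,H'\Psi'\ra\qquad\text{on }D(H)\times D(H').
\ee
With $R=(H/E\pm i)^{-1}$ and $R'=(H'/E\pm i)^{-1}$, it satisfies
\be\label{VR}
V(R^*\Xi,R'\Xi')=E\,\la\Xi,(R'-R)\Xi'\ra .
\ee

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Take $H'=H_0$, $\Lambda=\infty$ and $\sigma\in\{0,\sigma_1\}$. With $u$ running through an orthonormal basis of $\Kilbert$, set
\[
\epsilon_\sigma(E)^2=\sum_u\bigl\|(H/E)\la H/E\ra^{-1-\sigma}\,u\otimes\Omega\bigr\|^2 .
\]
The function $x\mapsto\sum_{l\geq0}(2^{-l}x)^2\la2^{-l}x\ra^{-2-2\sigma_1}$ is bounded and tends to $0$ as $x\to0$. By dominated convergence,
\be\label{eps}
\epsilon_0(E)\to0\quad\text{and}\quad\sum_{l\geq0}\epsilon_{\sigma_1}(2^lE)^2\to0\qquad(E\to\infty).
\ee

Let $\Psi'\in\ran1_{[0,E]}(H_0)\subset\ran P_E$. Then $H_0\Psi'=(H_W+T)\Psi'$. Lemma~\ref{lem:norm} and the joint spectral theorem for $H_W$ and $H^E$ give
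\be\label{dual}
\sup_{\|\Psi\|_{\sigma,E}\leq1}|V(\Psi,\Psi')|\asymp\bigl\|H^E\la(H_W+H^E)/E\ra^{-1-\sigma}\Psi'\bigr\|.
\ee
Put $Y=(H^E/E)\la H^E/E\ra^{-1-\sigma}$. For $\Psi'\in\Kilbert\otimes\Omega$ we have $H_W\Psi'=0$ and $V(\Psi,\Psi')=\la H\Psi,\Psi'\ra$. So \eqref{dual} shows that $\|Y|_{\Kilbert\otimes\Omega}\|\lesssim\epsilon_\sigma(E)$, and Lemma~\ref{lem:split}(c) gives $\|YP_E\|\lesssim\epsilon_\sigma(E)$. For general $\Psi'$ we use $\la x+y\ra^{-1}\lesssim\la x\ra\la y\ra^{-1}$ and \eqref{HW} in \eqref{dual}. The result is
\be\label{key}
|V(\Psi,\Psi')|\lesssim E\,\epsilon_\sigma(E)\,\|\Psi\|_{\sigma,E}\,\|\Psi'\|\qquad\text{for }\Psi'\in\ran1_{[0,E]}(H_0).
\ee

Let $D=R-R'$. Let $\Pi_0$ and $\Pi_l$, $l\geq1$, be the spectral projections of $H_0$ for $[0,E]$ and $(2^{l-1}E,2^lE]$. Then $\|R'\Pi_l\|\lesssim2^{-l}$. From \eqref{VR}, and \eqref{key} at the scale $2^lE$, we get
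\[
\|\la H/E\ra^{-\sigma}D\,\Pi_l\|\lesssim\epsilon_\sigma(2^lE).
\]
Since the $\Pi_l$ are orthogonal and sum to $1$,
\[
\|R^*D\|^2\lesssim\sum_l\epsilon_{\sigma_1}(2^lE)^2,\qquad \|DR'^*\|\lesssim\sum_l2^{-l}\epsilon_0(2^lE).
\]
Both tend to $0$ by \eqref{eps}, for either sign of $i$. Taking the adjoint of the second estimate for the opposite sign gives $\|R'^*D\|\to0$. Hence $\eta_E(H)^2=\|R^*D-R'^*D\|\to0$.

If $-E$ is in the spectrum of $H$, then $(-1+i)^{-1}$ is in the spectrum of $(H/E+i)^{-1}$. This point has a fixed positive distance from the spectrum of the normal operator $(H_0/E+i)^{-1}$. That is impossible once $\eta_E(H)$ is small, so $H$ is bounded from below.
\end{proof}

\subsection{One Renormalization Step}

Let $H$ and $H'$ be free up to $\Lambda$, and let $E_*\leq E\leq\Lambda$ with $E$ finite. Primes refer to $H'$. For $\sigma\in\{0,\sigma_1\}$ put
\be
d_\sigma(E)=\frac1E\sup\frac{|V(\Psi,\Psi')|}{\|\Psi\|_{\sigma,E}\|\Psi'\|'_{\sigma,E}},\qquad \eta=\max\{\eta_E(H),\eta_E(H')\}.
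\ee
By \eqref{VR}, $d_0(E)=\|R-R'\|$. Moreover $d_\sigma\leq d_0$, and $Ed_\sigma(E)$ is nondecreasing in $E$.

We will use scales $E_k=M^kE_0$ with $M\geq2$ and $\Lambda=E_K$, where $K\leq\infty$. Then
\be\label{sum}
d_0(E_k)\leq C_M\sum_{l=k}^Kd_\sigma(E_l).
\ee
To see this, split $\Psi$ into parts $\Psi_l$ with $|H|\in(E_{l-1},E_l]$, where the first interval ($l=k$) is extended to $0$ and the last one ($l=K$) to $\infty$. For $l'\geq l$ we have $\|\Psi_l\|_{\sigma,E_{l'}}\leq C_MM^{k-l}\|\Psi\|_{0,E_k}$. Split $\Psi'$ likewise, and estimate each pair of parts at the larger of its two scales.

Subtracting $T$ from both $H$ and $H'$ changes their resolvent difference only by bounded factors. Restricting to the states in which $W$ is empty, we find
\be\label{inner}
\|(H^E/E+i)^{-1}-(H'^E/E+i)^{-1}\|\lesssim d_0(E).
\ee
By the Helffer--Sj\"ostrand formula \cite{Dav}, every $\chi\in C_c^\infty(\RRR)$ therefore satisfies
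\be\label{lip}
\|\chi(H/E)-\chi(H'/E)\|+\|\chi(H^E/E)-\chi(H'^E/E)\|\leq C_\chi\,d_0(E),
\ee
where $C_\chi$ depends only on the support and on bounds for finitely many derivatives.

Fix $\chi\in C_c^\infty((-1,1))$ with $0\leq\chi\leq1$ and $\chi=1$ on $[-\frac12,\frac12]$. Set
\[
F=\chi(H^E/E),\qquad G=(H^E/E)\,F.
\]
For $H_0$ these operators are $P_E$ and $0$. Hence
\be\label{FG}
\|F-P_E\|+\|G\|\lesssim\eta_E(H).
\ee
Using Lemma~\ref{lem:split}(b), define the \emph{running couplings} $\gamma_E(H)$ and the \emph{effective difference} $y(E)$ by
\be
p_E(\gamma_E(H))P_E=P_EGP_E,\qquad p_E(y(E))P_E=P_E(GF'-FG')P_E .
\ee
The family $\gamma_E(H)$ is real. The terms $H_W+T$ cancel in $V$, so
\be\label{Vy}
V(F\Psi,F'\Psi')=E\,\la\Psi,p_E(y(E))\Psi'\ra\qquad\text{for }\Psi,\Psi'\in\ran P_E\cap D(H_W).
\ee
We write $b_{<r}$ for the components of $b$ with $\Delta(I)<r$.

\begin{lem}\label{lem:step}
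Let $\sigma\in\{0,\sigma_1\}$, $0<r<1+\sigma$ and $M\geq2$. Then
\begin{subequations}
\begin{gather}
|\gamma_E(H)-\gamma_E(H')|\lesssim d_0(E),\qquad |y(E)-\Re y(E)|\lesssim d_0(E)^2,\label{stepa}\\
|y(E)-\gamma_E(H)+\gamma_E(H')|\lesssim\eta\,d_0(E).\label{stepb}
\end{gather}
If $E/M\geq E_*$, then also
\begin{gather}
|y(E/M)-M^{1-\Delta}y(E)|\leq C_M\sqrt\eta\,d_\sigma(E),\label{stepc}\\
d_\sigma(E/M)\leq CM\,|y_{<r}(E)|+\bigl(C_rM^{1-r}+C_M\sqrt\eta\,\bigr)\,d_\sigma(E).\label{stepd}
\end{gather}
\end{subequations}
\end{lem}

\begin{proof}
Let $X=GF'-FG'$. Since $F$ commutes with $G$ and $F'$ with $G'$,
\[
X=(G-G')F'-(F-F')G',\qquad X-X^*=[F-F',G-G'].
\]
Together with \eqref{lip}, \eqref{FG} and Lemma~\ref{lem:split}(a), this gives \eqref{stepa} and \eqref{stepb}.

Let $Z$ be a contraction with range in $\ran P_E\cap\ran1_{[0,2\nu E]}(H_0)$. Call an operator $J$ a \emph{dressing} of $Z$ for $H$ if
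\[
\|J-Z\|+E^{-1}\|HJ-H_0Z\|\leq C_M\eta,\qquad\|J\Xi\|_{2\sigma_1,E}\leq C_M\|\Xi\|.
\]
The operator $FZ$ is a dressing. The first bound follows from \eqref{FG} and \eqref{HW}, because
\[
HFZ=FH_WZ+TFZ+EGZ,\qquad H_0Z=H_WZ+TZ.
\]
The second follows from Lemma~\ref{lem:norm} and \eqref{HW}, because $F$ commutes with $H_W$.

Two dressings of $Z$ differ by at most $C_M\eta$ in $\|\cdot\|_{0,E}$. By the Cauchy--Schwarz inequality they differ by at most $C_M\sqrt\eta$ in $\|\cdot\|_{\sigma,E}$. So \eqref{Vy} implies, for any dressings $J$ for $H$ and $J'$ for $H'$, and unit vectors $\Xi,\Xi'$,
\be\label{exchange}
\bigl|E^{-1}V(J\Xi,J'\Xi')-\la Z\Xi,p_E(y(E))Z\Xi'\ra\bigr|\leq C_M\sqrt\eta\,d_\sigma(E).
\ee

Let $\lambda=E/M$. For \eqref{stepc}, take $Z=Q_\lambda$ and $J=\chi(H^\lambda/\lambda)Q_\lambda$, and likewise $J'$. These are dressings at the scale $\lambda$. Since $\eta_\lambda\leq M\eta_E$, they are also dressings at the scale $E$. Evaluate the first term of \eqref{exchange} by \eqref{Vy} at the scale $\lambda$, and the second by \eqref{compress}. As $p_\lambda(b)$ preserves $\ran Q_\lambda\supset\Kilbert\otimes\Omega$, Lemma~\ref{lem:split}(a) gives \eqref{stepc}.

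For \eqref{stepd}, let $\Psi=\la H/\lambda\ra^{-1}w_\lambda(H)^{-\sigma}\Xi$, and define $\Psi'$ likewise. Then
\[
\|\Psi\|_{\sigma,E}\leq1,\qquad\|(1-\chi(H/E))\Psi\|_{\sigma,E}\lesssim M^{-1-\sigma}.
\]
Moreover $\chi(H/E)\Psi=\zeta(H/E)\Xi$, where $\zeta(x)=\chi(x)\la Mx\ra^{-1}w_\lambda(Ex)^{-\sigma}$. The derivatives of $\zeta$ are bounded in terms of $M$ alone. By \eqref{lip}, $\zeta(H/E)$ is a dressing of $Z=\zeta(H_0/E)$. So \eqref{exchange} yields
\[
d_\sigma(\lambda)\leq M\,\|Z\,p_E(y(E))\,Z\|+\bigl(CM^{-\sigma}+C_M\sqrt\eta\,\bigr)d_\sigma(E).
\]
The components with $\Delta(I)<r$ contribute at most $CM|y_{<r}(E)|$.

Let $b$ consist of the remaining components. Testing \eqref{Vy} on $\ran Q_E$ gives $|b|\lesssim d_\sigma(E)$. By \eqref{compress}, the compression of $p_E(b)$ to $\ran1_{[0,\mu]}(H_0)$ has norm $\lesssim(\mu/E)^r|b|$ for $\lambda\leq\mu\leq E$. For $\mu>E$ this bound is trivial. Since $\zeta(x)\lesssim\la Mx\ra^{-1-\sigma}$, a dyadic decomposition in $H_0$ gives
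\[
\|Zp_E(b)Z\|\lesssim|b|\sum_{l,l'\geq0}2^{-(1+\sigma)(l+l')}\bigl(2^{\max(l,l')}/M\bigr)^r\leq C_rM^{-r}|b| .
\]
This proves \eqref{stepd}.
\end{proof}

\subsection{Iteration}

Part (a) of the next lemma will select the bare couplings, and part (b) will give uniqueness.

\begin{lem}\label{lem:iterate}
Let $A$ be an invertible linear map of a Euclidean space with $\|A^{-1}\|\leq1/\alpha\leq1$, and let $0<\rho\leq\alpha/2$.
\begin{enumerate}
\item[(a)] Let $s_k=s_0\rho^{-k}$. For $0\leq k\leq K$ and $|b|\leq2s_K$, let $u_k(b)$ be vectors depending continuously on $b$, and let $d_k(b)$ be numbers. Assume that $|u_K-b|\leq s_K/2$ and $d_K\leq C_1s_K$. Assume also, for $k<K$, that the bounds $|u_{k+1}|\leq s_{k+1}$ and $d_{k+1}\leq C_1s_{k+1}$ imply
\[
|u_k-Au_{k+1}|\leq s_k/2\quad\text{and}\quad d_k\leq C_1s_k .
\]
Then for every $c$ with $|c|\leq s_0$ there is $b$ with $u_0(b)=c$ and $d_k(b)\leq C_1s_k$ for all $k$.
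\item[(b)] Let $\rho\geq1$ and $L\geq1$. Let vectors $u_k$ and numbers $d_k\geq0$ satisfy, for $0\leq k<K$,
\be\label{rec}
|u_k-Au_{k+1}|\leq\frac{d_{k+1}}{8L},\qquad d_k\leq L|u_{k+1}|+\frac\rho2\,d_{k+1}.
\ee
Then $\rho^kd_k\leq4L|u_0|+2\rho^Kd_K$ for $k\leq K$. If \eqref{rec} holds for all $k$ and $\rho^kd_k\to0$, then $d_k\leq4L(2/\alpha)^k|u_0|$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $e_k(b)$ be the point closest to $u_k-Au_{k+1}$ in the closed ball of radius $s_k/2$. Define $z_0=c$ and $z_{k+1}=A^{-1}(z_k-e_k)$. By induction $|z_k|\leq s_k$. The continuous map $b\mapsto b-u_K(b)+z_K(b)$ sends the ball $|b|\leq2s_K$ into itself, so it has a fixed point by Brouwer's theorem. There $u_K=z_K$. If $u_{k+1}=z_{k+1}$ and $d_{k+1}\leq C_1s_{k+1}$, the hypothesis gives $e_k=u_k-Au_{k+1}$ and $d_k\leq C_1s_k$, and hence $u_k=z_k$. Descend to $k=0$.

(b) Let $U=\max\rho^k|u_k|$ and $D=\max\rho^kd_k$. The first inequality gives $\rho^{k+1}|u_{k+1}|\leq\frac12\rho^k|u_k|+D/(8L)$, so $U\leq|u_0|+D/(4L)$. The second gives $D\leq2LU+\rho^Kd_K$. Together they prove the first claim. In the infinite case, start at $k$ and let $K\to\infty$ to get $d_k,d_{k+1}\leq4L|u_k|$. Then $|u_{k+1}|\leq(2/\alpha)|u_k|$.
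\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Relation \eqref{eom} can be written as an identity for $(H+i)^{-1}$, so it passes to resolvent limits. Since \eqref{cutoff} is free up to $\Lambda$, every limit is a point source.

Conversely, let $H\neq H_0$ be a point source. We will switch off its interaction above $\Lambda$ in many small steps, and compensate each step by a change of the bare couplings.

\emph{Choice of constants.} Take $\sigma=\sigma_1$, and take $r\in(1,1+\sigma_1)$ such that no $\Delta(I)$ lies in $(1,r)$. Then $y_{<r}$ consists of the components with $\Delta(I)\leq1$. Let $A=M^{1-\Delta}$ act on these components. Choose $M$ with $C_rM^{1-r}\leq1/8$, and let $L=CM$ be the constant in \eqref{stepd}. Next choose $C_1\geq8L$ large, and then $\delta>0$ small. For any pair with $\eta\leq\delta$ at the scale $E_{k+1}$, Lemma~\ref{lem:step} shows that $y_k=y_{<r}(E_k)$ and $d_k=d_\sigma(E_k)$ obey
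\be\label{rec1}
|y_k-Ay_{k+1}|\leq\frac{d_{k+1}}{8C_1},\qquad d_k\leq L|y_{k+1}|+\frac14d_{k+1}.
\ee
By Theorem~\ref{thm:stable}, we can fix $E_0\geq E_*$ such that $H\geq-E_0$ and $\eta_E(H)\leq\delta/3$ for all $E\geq E_0$. Let $\Lambda=E_K$ be large and put $\epsilon=\eta_\Lambda(H)>0$.

\emph{A path from $H$ to $H_0$.} Use Lemma~\ref{lem:split}(d) at the scale $\Lambda$, and put $\mu=4\nu+2$. By \eqref{T}, $H^\Lambda/\Lambda+\mu\geq1$. For $\tau\in[0,1]$ let
\[
Y_\tau=(1-\tau)(H^\Lambda/\Lambda+\mu)^{-1}+\tau(H_0^\Lambda/\Lambda+\mu)^{-1}.
\]
This is an even, positive, injective contraction that commutes with $\sN_\Lambda$. By \eqref{inner}, $\|Y_\tau-Y_{\tau'}\|\lesssim\epsilon|\tau-\tau'|$. For real $b=b_{<r}$ with $|b|\leq1$, define
\[
H(\tau,b)=H_W+T+\Lambda\bigl(Y_\tau^{-1}-\mu+p_\Lambda(b)\bigr).
\]
This operator is self-adjoint, because $H_W$ and $Y_\tau^{-1}$ are positive and commute. It is free up to $\Lambda$. Moreover $H(0,0)=H$, and $H(1,b)$ is of the form \eqref{cutoff}.

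For the pair $H(\tau,b)$, $H(\tau',b')$ we have
\[
\Lambda^{-1}V(\Psi,\Psi')=\la Y_\tau^{-1}\Psi,(Y_{\tau'}-Y_\tau)Y_{\tau'}^{-1}\Psi'\ra+\la\Psi,p_\Lambda(b-b')\Psi'\ra,
\]
and $\|Y_\tau^{-1}\Psi\|\lesssim\|\Psi\|_{0,\Lambda}$. With \eqref{Vy} and \eqref{FG} this gives
\be\label{top}
d_0(\Lambda)\lesssim\epsilon|\tau-\tau'|+|b-b'|,\qquad|y(\Lambda)-(b-b')|\lesssim\epsilon|\tau-\tau'|+\eta|b-b'|.
\ee

\emph{Following the path.} Let $n$ be a large integer, depending on $\Lambda$. Put $s_k=2^{k-K}C_2\epsilon/n$, where $C_2$ is large compared with the constants in \eqref{top}. We construct $H_{(j)}=H(j/n,b_j)$, starting from $b_0=0$, such that consecutive terms satisfy
\be\label{small}
|b_{j+1}-b_j|\leq2s_K,\qquad d_\sigma(E_k)\leq C_1s_k\quad(0\leq k\leq K).
\ee
Suppose this has been done up to $H_{(j)}$. By \eqref{sum}, the $d_0$-distance of $H_{(j)}$ from $H$ is at most $2C_MC_1C_2\epsilon$ at every scale $E_k$, $k\leq K$. We take $\Lambda$ so large that this is at most $\delta/3$ and that $2C_2\epsilon\leq1$.

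For real $b=b_{<r}$ with $|b|\leq2s_K$, consider the pair $H_{(j)}$, $H((j+1)/n,b_j-b)$. For fixed $\Lambda$, it has $d_0(E_k)\leq M^Kd_0(\Lambda)=O(1/n)$, uniformly in $j$ and $b$. So for large $n$ we have $\eta\leq\delta$ at all these scales, and \eqref{rec1} holds. By \eqref{stepa} we also have $|y_k-\Re y_k|=O(n^{-2})\leq s_k$.

Apply Lemma~\ref{lem:iterate}(a) to $u_k=\Re y_k$, with $\alpha=1$, $\rho=1/2$ and $c=0$. The conditions at $k=K$ follow from \eqref{top}. If $|u_{k+1}|\leq s_{k+1}$ and $d_{k+1}\leq C_1s_{k+1}$, then \eqref{rec1} and $s_{k+1}=2s_k$ give
\[
|u_k-Au_{k+1}|\leq s_k/4,\qquad d_k\leq(4L+C_1/2)s_k\leq C_1s_k .
\]
The lemma provides a $b$ for which $b_{j+1}=b_j-b$ satisfies \eqref{small}.

After $n$ steps we reach an operator of the form \eqref{cutoff}. Its $d_0(E_0)$-distance from $H$ is at most $2C_MC_1C_2\,\eta_\Lambda(H)$, which tends to $0$ as $\Lambda\to\infty$.
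\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Let $a=\min\{1-\Delta(I):\Delta(I)<1\}$. On the relevant components, $A=M^{1-\Delta}$ satisfies $\|A^{-1}\|\leq1/\alpha$ with $\alpha=M^a$.

\emph{Regularity.} Let $N'=0$ and let $H$ be a point source. Use \eqref{rec1} for the pair $H,H_0$, with $\Lambda=\infty$, $M^a\geq4$ and $E_0$ large. Only relevant components occur, and $d_k\to0$ by Theorem~\ref{thm:stable}. Lemma~\ref{lem:iterate}(b) with $\rho=1$ gives $d_{\sigma_1}(E_k)=O(2^{-k})$. By \eqref{sum}, $H$ is regular.

\emph{Choice of constants.} From now on $N'$ is arbitrary, $\sigma=0$ and $r\in(1-a,1)$. We let $\gamma_E$ denote only the relevant components of the running couplings. For a pair $H,H'$ put $u_k=\gamma_{E_k}(H)-\gamma_{E_k}(H')$ and $d_k=d_0(E_k)$. By \eqref{stepb}--\eqref{stepd}, with $\eta$ taken at the scale $E_{k+1}$,
\be\label{rec2}
\begin{aligned}
|u_k-Au_{k+1}|&\leq C_M\sqrt\eta\,d_{k+1},\\
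d_k&\leq CM|u_{k+1}|+\bigl(C_rM^{1-r}+C_M\sqrt\eta\,\bigr)d_{k+1}.
\end{aligned}
\ee
Given $\epsilon\in(0,a)$, take $r>1-\epsilon$ and $M$ large. Then \eqref{rec} holds with $\rho=M^\epsilon$ and $L=CM$ wherever $\eta$ is small enough. If $\eta_E(H)=O(E^{-2\epsilon})$, Lemma~\ref{lem:iterate}(b) for the pair $H,H_0$ gives $\eta_{E_k}(H)=O((2/M^a)^k)$. As $M$ can be arbitrarily large, every regular point source has $\eta_E(H)=O(E^{-a/2})$.

Now fix $r>1-a/3$. Fix $M$ so large that $\rho_1=M^{a/3}$ and $\rho_2=M^a/2$ satisfy
\be\label{rho}
4C_rM^{1-r}\leq\rho_1<\rho_2,\qquad\rho_2^{3/2}\geq2M^a.
\ee
Choose $C_1\geq4L$ large, then $\delta$ with $C_M\sqrt\delta\leq1/(8C_1)$, and then a small $s_0<\delta/C_1$. None of these choices depends on $E_0$. Define
\[
\sM(E_0)=\Bigl\{H\text{ regular}:\ \sup_{k\geq0}\eta_{E_k}(H)<\delta,\ \ |\gamma_{E_0}(H)|<s_0\Bigr\}.
\]
This is an open set of regular point sources, and it contains $H_0$.

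\emph{Uniqueness.} For $H,H'\in\sM(E_0)$, Lemma~\ref{lem:iterate}(b) with $\rho=\rho_1$ gives
\be\label{bilip}
d_k\leq4L\,\rho_2^{-k}\,|\gamma_{E_0}(H)-\gamma_{E_0}(H')|.
\ee
Together with \eqref{stepa} and the monotonicity of $Ed_0(E)$, this shows that $\gamma_{E_0}$ is a bi-Lipschitz map of $\sM(E_0)$ into the open ball of radius $s_0$ in $\RRR^N$.

\emph{Existence.} Let $c$ lie in that ball. Put $\Lambda=E_K$ and $s_k=s_0\rho_2^{-k}$. For real relevant $b$ with $|b|\leq2s_K$, let $H_b=H_0+\Lambda p_\Lambda(b)$. Then $H_b^\Lambda=\Lambda p_\Lambda(b)$ on $\ran P_\Lambda$, and $\|p_\Lambda(b)\|\leq\frac12$. So $\gamma_\Lambda(H_b)=b$. Also $\eta_E(H_b)\lesssim|b|\Lambda/E$.

By \eqref{rec2}, the pair $H_b,H_0$ satisfies the hypotheses of Lemma~\ref{lem:iterate}(a) with $\rho=\rho_2$. Indeed, if $|u_{k+1}|\leq s_{k+1}$ and $d_{k+1}\leq C_1s_{k+1}$, then $\eta=d_{k+1}<\delta$, so $|u_k-Au_{k+1}|\leq s_k/8$ and $d_k\leq(L+C_1/2)s_k$. We obtain an operator $H_{[K]}=H_b$ with
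\be\label{HK}
\gamma_{E_0}(H_{[K]})=c,\qquad\eta_{E_k}(H_{[K]})\leq C_1s_k .
\ee
The last bound also holds for $k>K$, because $\rho_2\leq M$.

For $K'>K$, both $H_{[K]}$ and $H_{[K']}$ are free up to $E_K$, and this pair has $u_0=0$. Lemma~\ref{lem:iterate}(b) with $\rho=\rho_1$ gives
\[
d_0(E_0)\leq2\rho_1^Kd_0(E_K)\leq4C_1s_0(\rho_1/\rho_2)^K .
\]
So the resolvents converge in norm, and $R_k=\lim_K(H_{[K]}/E_k+i)^{-1}$ exists for all $k$. By \eqref{HK}, $iR_k\to1$ strongly as $k\to\infty$. The common range of the $R_k$ is therefore dense, and the limit is the resolvent of a self-adjoint operator $H$. It is a point source by Theorem~\ref{thm:complete}. By \eqref{HK} and \eqref{stepa}, $H\in\sM(E_0)$ and $\gamma_{E_0}(H)=c$.

Thus $\sM(E_0)$ is an open $N$-cell. By \eqref{bilip} with $H'=H_0$, it is contained in $\sM(M^jE_0)$ for large $j$. Every regular point source lies in $\sM(E_0)$ for all large $E_0$. Brown's theorem \cite{Bro} states that an increasing union of a sequence of open subsets, each homeomorphic to $\RRR^N$, is homeomorphic to $\RRR^N$. This completes the proof.
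\end{proof}

\subsection{The Distinguished Extension}

\begin{proof}[Proof of Theorem~\ref{thm:ibc}]
All $\Delta_i$ equal $\frac12+B>\frac12$. So only $|I|\leq1$ is relevant, $N'=0$, and $a=\frac12-B$. Every point source lies in $\sM(E_0)$ for large $E_0$. We keep the notation of the last proof. Write $\gamma=(\gamma^0,\gamma^1)$ according to $|I|$, and put $\xi_k(H)=E_k^a\gamma^1_{E_k}(H)$. For $H,H'\in\sM(E_0)$, the bounds \eqref{rec2}, \eqref{bilip} and \eqref{rho} give
\be\label{xi}
\bigl|(\xi_k-\xi_{k+1})(H)-(\xi_k-\xi_{k+1})(H')\bigr|\leq C_M\sqrt{s_0}\;2^{-k}E_0^a\,|u_0| .
\ee
Taking $H'=H_0$, we see that $\xi(H)=\lim_k\xi_k(H)$ exists.

1. Let $H_{[K]}$ be the approximants of $H$ from \eqref{HK}. They have the form
\[
H_{[K]}=H_0+\sum_i\xi_K(H_{[K]})_i\,\varphi_i^{E_K}+\text{matrix}.
\]
By \eqref{rec2}, \eqref{HK} and \eqref{rho}, $|(\xi_k-\xi_{k+1})(H_{[K]})|=O(2^{-k})$ uniformly in $K>k$. For fixed $k$ we have $\xi_k(H_{[K]})\to\xi_k(H)$. Hence $\xi_K(H_{[K]})\to\xi(H)$.

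The components of $\xi(H)$ are odd and anti-Hermitian. Define $g_j^*=\xi(H)_j-i\,\xi(H)_{4+j}$. This is a real-linear bijection onto the quadruples of odd matrices, and it turns $\sum_i\xi(H)_i\varphi_i^\Lambda$ into $\sum_j(\psi_j^{\Lambda*}g_j+g_j^*\psi_j^\Lambda)$. Compute $[H_{[K]},\psi^*(f)]$ for $f$ of bounded energy, let $K\to\infty$, and take the closure in $f$. We obtain
\be\label{fieldeq}
[H,\psi^*(f)]=\psi^*(hf)+\sum_jc_{+,j}(f)\,g_j^*\qquad\text{for all }f\in D(h).
\ee
By \eqref{umax}, the adjoint of this relation reads
\[
\la f,h_{\max}u_{\Psi,\Psi'}\ra-\la hf,u_{\Psi,\Psi'}\ra=\sum_j\overline{c_{+,j}(f)}\,\la\Psi,g_j\Psi'\ra .
\]
By \eqref{green}, this is equivalent to \eqref{IBC}. The $g_j$ are unique because $D(H)$ is dense.

2. On the ball of radius $s_0$, consider the map
\be\label{chart}
\gamma_{E_0}(H)\mapsto\bigl(\gamma^0_{E_0}(H),\,E_0^{-a}\xi(H)\bigr).
\ee
It fixes $0$. If $s_0$ is small, \eqref{xi} shows that it differs from the identity by a map with Lipschitz constant at most $\frac12$. So it is injective, and its image contains the open ball of radius $s_0/2$. Since $E_0$ can be arbitrarily large, every $\xi$ occurs.

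3. An even matrix commutes with the fields, so adding a Hermitian one does not change \eqref{fieldeq}. Conversely, let $\xi(H)=\xi(H')$. There is $s>0$ such that, for large $E_0$, the set $\sM(E_0)$ contains $H'$ and all $H+\fm$ with $\fm$ even, Hermitian and $|\fm|\leq sE_0$. By \eqref{stepa},
\[
\gamma^0_{E_0}(H+\fm)=\gamma^0_{E_0}(H_0+\fm)+O(\eta_{E_0}(H))=\fm/E_0+o(1)
\]
as $E_0\to\infty$, uniformly in $\fm$. Also $\gamma^0_{E_0}(H')\to0$. So for large $E_0$, Brouwer's theorem gives an $\fm$ with $\gamma^0_{E_0}(H+\fm)=\gamma^0_{E_0}(H')$. As \eqref{chart} is injective, $H'=H+\fm$.

4. The point source $\Gamma H\Gamma$ obeys \eqref{fieldeq} with $-g_j$ in place of $g_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rotation}]
1. Let $r$ and $r'$ be the distances of the two supports from the origin. By finite propagation speed, the equation $\partial_sf_s=iH_1f_s$ with $f_0=f$ has a solution in $C_c^\infty(\Q_1,\CCC^4)$ for $|s|<r$, supported within distance $|s|$ of the support of $f$. By \eqref{def}, $\psi_{t+s}(f)=\psi_t(f_s)$. The same holds for $f'$.

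Since $|t|<r+r'$, we can write $t=s+s'$ with $|s|<r$, $|s'|<r'$ and $|s|+|s'|=|t|$. Then $\psi_t(f)=\psi_{s'}(f_s)$ and $\psi(f')=\psi_{s'}(f'_{-s'})$. These are fields at equal times with disjoint supports, so the claim follows from the anticommutation relations.

2. Let $H$ obey the given IBC, and let $U$ run through the representation of $SU(2)$ on $\Hilbert$. The interaction in \eqref{formal} is rotation invariant, so $UHU^*$ satisfies \eqref{fieldeq} with the same $g_j$. By Theorem~\ref{thm:ibc}, $UHU^*=H+\fm(U)$.

The function $\fm$ is continuous. Indeed, if $U_n\to U$, the corresponding resolvents converge strongly, $R_n\to R$. Hence $R_n(\fm(U_n)-\fm(U))R\to0$ strongly. If $\fm(U_n)\not\to\fm(U)$, then normalizing and passing to a subsequence would give a nonzero matrix $\fm'$ with $R\,\fm'R=0$, which is impossible. So we can average with the Haar measure, and $H+\int\fm(U)\,dU$ is rotation invariant.

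Finally, suppose that all $\{\psi_t(f),\psi^*(f')\}$ are scalars. Differentiating in $t$ with \eqref{fieldeq}, we find that all $\{e^{itH}g_je^{-itH},\psi^*(f')\}$ are scalars. Then so are all $\{g_j,\psi^*_{-t}(f')\}$. Differentiating again at $t=0$ shows that all $\{g_j,g_{j'}^*\}$ are scalars. But for the two channels with $\kappa=-1$, this anticommutator is $|g|^2\,|{-\frac12}\ra\la\frac12|$, which is not a scalar.
\end{proof}

\end{document}
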